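\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Products in the Discrete Series and Foschi's Conjecture for Radial Waves in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The inequality of Strichartz \cite{S} bounds the norm of a solution $u$ of the wave equation in $L^{p}(\mathbb{R}^{1+d})$, where $p=2\frac{d+1}{d-1}$, by a constant multiple of
\[\|u\|_{*}=\big(\|u(0)\|_{\dot{H}^{1/2}}^{2}+\|\partial_{t}u(0)\|_{\dot{H}^{-1/2}}^{2}\big)^{1/2}.\]
The best constant was found by Foschi \cite{F} for $d=3$, and for the half-waves $e^{it\sqrt{-\Delta}}f$ also for $d=2$. He conjectured that the solution with initial data $\big((1+|x|^{2})^{-(d-1)/2},0\big)$ is always a maximizer. Maximizers exist by \cite{R}, but \cite{N} shows that for even $d$ this solution is not a critical point. The conjecture thus remains for general solutions when $d$ is odd, and for half-waves in every dimension. In both cases \cite{GN} proves that the candidates are local maximizers (see also \cite{NOST}). The global results in the literature, including the sharp estimate in the energy space from \cite{BR}, depend on the exponent being an even integer, whereas $2<p<4$ as soon as $d\geq4$.

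In this paper we prove both forms of the conjecture for \emph{radial} solutions in \emph{all sufficiently large dimensions}. We determine all the maximizers, and we bound the deficit from below by the square of the distance to them, with a constant of the optimal order $\frac{1}{d}$. We know of no published determination of the best constant for any $d\geq4$, even in the radial class. Our result falls short of the full conjecture in two ways: non-radial solutions are not treated, and the threshold for $d$ comes from a compactness argument and is not made explicit.

Radial half-waves form a discrete series representation of $SU(1,1)$ of weight $d-1$, which we realize on a surface with an invariant measure. The weight raising and weight lowering operators are vector fields on that surface. They therefore diagonalize the multiplication of two waves, and this gives a refined $L^{4}$ estimate whose constants do not depend on $d$. As $d$ grows, the representation contracts to that of the harmonic oscillator, and the term of order $\frac{1}{d}$ in the Strichartz functional becomes an entropy. The latter is governed by the uncertainty principle of \cite{Be} and \cite{BM}. A similar limit leads from the Sobolev inequality to its logarithmic version in \cite{BP}. We also use a splitting argument of the type introduced in \cite{BL}, the rotation trick of \cite{L} and \cite{C}, and the passage from local to global stability of \cite{BE}.

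\smallskip

There are 4 sections, arranged so that the main argument can be read before the calculations. Section \ref{Waves} describes the representation and states the estimates for products. Section \ref{Limit} states the properties of the limit and deduces the main theorem. The proofs which are left out of these two sections are supplied in Sections \ref{ProofsWaves} and \ref{ProofsLimit} respectively.

\section{Radial Waves and the Discrete Series of $SU(1,1)$ \label{Waves}}

This Section translates the problem into one about a space of functions of two variables. All of its assertions are proved in Section \ref{ProofsWaves}.

\medskip

Let $d\geq3$ and set $\nu=\frac{d-1}{2}$, so that $p=2+\frac{2}{\nu}$. We write $(a)_{k}$ for the product $a(a+1)\cdots(a+k-1)$. Consider the surface $X=(\mathbb{R}/4\pi\mathbb{Z})\times(0,\pi)$, with coordinates $T$ and $\theta$. The functions
\[z_{1}=e^{i(T+\theta)}\quad\mathrm{and}\quad z_{2}=e^{i(T-\theta)},\quad\mathrm{with}\quad z_{1}-z_{2}=2ie^{iT}\sin\theta,\]
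make $X$ a double cover of the set of ordered pairs of distinct points of the unit circle. The diagonal action of $G=SU(1,1)$ by M\"obius maps lifts to $X$, where the rotations act as translations in $T$. The measure $\frac{dTd\theta}{\sin^{2}\theta}$ is invariant, being a multiple of $\frac{|dz_{1}||dz_{2}|}{|z_{1}-z_{2}|^{2}}$. Let $\mu$ be its multiple which satisfies $\int_{X}\sin^{2\nu}\theta\,d\mu=1$. The norm of $L^{q}(\mu)$ is denoted by $\|\cdot\|_{q}$, or by $\|\cdot\|$ if $q=2$. The action $gF=F \circ g^{-1}$ preserves all these norms, as well as products and real parts.

The complexified Lie algebra of $G$ is spanned by $H=-i\partial_{T}$ and by the \emph{raising} and \emph{lowering} operators
\begin{align*}
R&=z_{1}^{2}\partial_{z_{1}}+z_{2}^{2}\partial_{z_{2}}=e^{iT}(-i\cos\theta\,\partial_{T}+\sin\theta\,\partial_{\theta}),\\
L&=\partial_{z_{1}}+\partial_{z_{2}}=e^{-iT}(-i\cos\theta\,\partial_{T}-\sin\theta\,\partial_{\theta}),
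\end{align*}
which satisfy $[L,R]=2H$. For $|w|<1$ we define
\begin{equation}
E_{w}=\bigg(\frac{z_{1}-z_{2}}{2i(1-wz_{1})(1-wz_{2})}\bigg)^{\nu}=\sum_{k=0}^{\infty}\phi_{k}w^{k},\quad\phi_{k}=e^{i(k+\nu)T}\sin^{\nu}\theta\,C_{k}^{\nu}(\cos\theta), \label{Ew}
\end{equation}
where the $C_{k}^{\nu}$ are the Gegenbauer polynomials and the series fixes the branch. Let $\mathcal{H}_{\nu} \subseteq L^{2}(\mu)$ be the closed span of the $\phi_{k}$, with the orthonormal basis $e_{k}=\phi_{k}/\|\phi_{k}\|$. Let $\mathcal{M}_{\nu}$ be the set of complex multiples of the functions $E_{w}$.

\begin{lem}
$(i)$ The unit vectors in $\mathcal{M}_{\nu}$ form the $G$-orbit of $e_{0}=E_{0}$, and $\|\phi_{k}\|^{2}=\frac{(2\nu)_{k}}{k!}$. $(ii)$ We have $R\phi_{k}=(k+1)\phi_{k+1}$ and $L\phi_{k}=(2\nu+k-1)\phi_{k-1}$, where $\phi_{-1}=0$. \label{basis}
\end{lem}

Thus $\mathcal{H}_{\nu}$ is the discrete series representation $\mathcal{D}_{\nu}$, where $\mathcal{D}_{\kappa}$ denotes the one in which the lowest eigenvalue of $H$ is $\kappa$. We recall from \cite{Ba} the orthogonality relations: for a suitable Haar measure, every $\kappa\in\frac{1}{2}\mathbb{Z}$ with $\kappa\geq1$, and all $\xi$ and $\xi'$ in $\mathcal{D}_{\kappa}$, one has
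\begin{equation}
\int_{G}|\langle g\xi,\xi'\rangle|^{2}dg=\frac{\|\xi\|^{2}\|\xi'\|^{2}}{2\kappa-1}. \label{Schur}
\end{equation}

\smallskip

For $(t,x)\in\mathbb{R}^{1+d}$ set $r=|x|$. The equations $T\pm\theta=2\arctan(t \pm r)$ identify the half-plane $r>0$ with the triangle $X_{0}=\{|T|+\theta<\pi\}$ in $X$. The radial case of the Penrose transform, which is also used in \cite{N} and \cite{GN}, now takes the form of

\begin{prop}
For every radial half-wave $u$ with $\|u\|_{*}<\infty$ there is a unique $F\in\mathcal{H}_{\nu}$ which equals $r^{\nu}u$ on $X_{0}$, and every $F\in\mathcal{H}_{\nu}$ arises in this way. The set $\mathcal{M}_{\nu}$ corresponds to the multiples of the functions
\[u_{\zeta}(t,x)=\big(|x|^{2}-(t+\zeta)^{2}\big)^{-\nu},\qquad\Im\zeta>0.\]
Up to positive factors depending only on $d$, the norms $\|u\|_{*}$ and $\|u\|_{L^{p}}$ equal $\|F\|$ and $\|F\|_{p}$ respectively. If $d$ is odd, then the same holds for $\|\Re u\|_{L^{p}}$ and $\|\Re F\|_{p}$. \label{Penrose}
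\end{prop}

The square $\mathcal{H}_{\nu}\otimes\mathcal{H}_{\nu}$ is the orthogonal sum of the representations $\mathcal{D}_{2\nu+l}$ with $l\geq0$. Let $\Pi_{l}$ be the projection onto the $l$th summand. In the usual model of the discrete series it is given by the $l$th Rankin--Cohen bracket (see \cite{Za}). Let $m$ be the multiplication map, sending $F \otimes F'$ to $FF'$. Its singular values are determined in the following

\begin{prop}
The map $m$ extends to a bounded map from $\mathcal{H}_{\nu}\otimes\mathcal{H}_{\nu}$ to $L^{2}(\mu)$, and
\[\|m(\xi)\|^{2}=\|e_{0}\|_{4}^{4}\sum_{j=0}^{\infty}\beta_{j}\|\Pi_{2j}\xi\|^{2},\qquad\beta_{j}=\frac{1}{4^{j}}\binom{2j}{j}\frac{(\nu)_{j}^{2}\big(2\nu-\frac{1}{2}\big)_{j}}{\big(\nu+\frac{1}{2}\big)_{j}^{2}(2\nu)_{j}}.\] \label{product}
\end{prop}

What matters for us is that $\|e_{0}\|_{4}\leq1$ and $\beta_{j}\leq(j+1)^{-1/2}$ for every $\nu$. This uniformity leads to

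\begin{cor}
$(i)$ Every $F\in\mathcal{H}_{\nu}$ satisfies $\|F\|_{4}\leq\|F\|$. $(ii)$ For every $J\geq0$ there is a constant $C_{J}$, independent of $\nu$, such that if $\|F\|=1$ then
\[\|F\|_{4}^{4}\leq(J+1)^{-1/2}+C_{J}\sup_{g \in G}\max_{k\leq2J}|\langle gF,e_{k}\rangle|^{2}.\]
$(iii)$ The norm $\|e_{0}e_{k}\|$ tends to 0 as $k\to\infty$, uniformly in $\nu$. \label{L4}
\end{cor}

\section{The Strichartz Functional in High Dimensions \label{Limit}}

We write $[z]=\sqrt{2}\,\Re z$. For $F\in\mathcal{H}_{\nu}$ the integral of $F^{2}$ with respect to $T$ vanishes, so that $\|[F]\|=\|F\|$. We shall study the $G$-invariant functionals
\[\Psi_{\nu}(F)=\int_{X}\big|[F]\big|^{p}d\mu\quad\mathrm{and}\quad\mathcal{E}_{\nu}(F)=\nu\big(\Psi_{\nu}(F)-\|F\|^{2}\big)=\int_{X}h_{\nu}([F])d\mu,\]
where $h_{\nu}(v)=\nu v^{2}(|v|^{2/\nu}-1)$. The functions $h_{\nu}$ tend to $v^{2}\log v^{2}$ locally uniformly, and for $\nu\geq4$ they satisfy
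\begin{equation}
h_{\nu}(v) \leq v^{4}\quad\mathrm{and}\quad|h_{\nu}'(v)| \leq C(1+v^{2}) \label{hbound}
\end{equation}
with an absolute constant $C$.

In what follows $\nu$ tends to infinity along an arbitrary sequence in $\frac{1}{2}\mathbb{Z}$, and we replace $\theta$ by the coordinate $y=\sqrt{\nu}\cos\theta$. The limit of $(X,\mu)$ will be $(\mathbb{R}/4\pi\mathbb{Z})\times\mathbb{R}$, with the measure $d\lambda=\frac{dT}{4\pi}\frac{dy}{\sqrt{\pi}}$. The Hermite functions $\eta_{k}(y)=(2^{k}k!)^{-1/2}H_{k}(y)e^{-y^{2}/2}$ are orthonormal with respect to $\frac{dy}{\sqrt{\pi}}$. For a sequence $a=(a_{k})_{k\geq0}$ in $\ell^{2}$ we set
\[\Phi_{a}(T,y)=\sum_{k}a_{k}e^{ikT}\eta_{k}(y).\]
Given $F_{\nu}\in\mathcal{H}_{\nu}$, the notation $F_{\nu} \rightharpoonup a$ means that the norms $\|F_{\nu}\|$ are bounded and $\langle F_{\nu},e_{k}\rangle \to a_{k}$ for every $k$. The average over $\alpha\in\mathbb{R}/2\pi\mathbb{Z}$ is denoted by $\mathbb{E}_{\alpha}$. The next three statements are proved in Section \ref{ProofsLimit}. The first one says that the fast phase $\nu T$ becomes an independent variable.

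\begin{lem}
We have $\Phi_{a} \in L^{4}(\lambda)$ for every $a\in\ell^{2}$. Assume that $F_{\nu} \rightharpoonup a$ and $F_{\nu}' \rightharpoonup a'$. Let $\chi_{\nu}$ be continuous functions on $\mathbb{R}^{2}$ which tend locally uniformly to $\chi$ and satisfy $|\chi_{\nu}(v,v')| \leq C(1+|v|^{3}+|v'|^{3})$. Then for every $A>0$ we have
\[\int_{|y| \leq A}\chi_{\nu}\big([F_{\nu}],[F_{\nu}']\big)d\mu\longrightarrow\int_{|y| \leq A}\mathbb{E}_{\alpha}\chi\big([e^{i\alpha}\Phi_{a}],[e^{i\alpha}\Phi_{a'}]\big)d\lambda.\] \label{twoscale}
\end{lem}

The Fourier series $\log(2\cos^{2}\alpha)=-\log2+2\cos2\alpha-\cos4\alpha+\ldots$ shows that $\mathbb{E}_{\alpha}\big(2\cos^{2}\alpha\log(2\cos^{2}\alpha)\big)=1-\log2$. The functional which Lemma \ref{twoscale} associates with $\mathcal{E}_{\nu}$ is therefore
\[\mathcal{E}(a)=\int|\Phi_{a}|^{2}\big(\log|\Phi_{a}|^{2}+1-\log2\big)d\lambda\in[-\infty,\infty).\]
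Its value at $a=(1,0,0,\ldots)$ is $\sigma=\frac{1}{2}-\log2$.

\begin{prop}
$(i)$ If $\mathcal{E}(a)$ is finite, then so is $\mathcal{E}(a-a')$ for every finitely supported $a'$. Moreover, there are then finitely supported sequences $a^{(N)}$ with $a^{(N)} \to a$ in $\ell^{2}$ and $\mathcal{E}(a-a^{(N)})\to0$. $(ii)$ If $\|a\|^{2}=M>0$ then
\[\mathcal{E}(a) \leq M(\sigma+\log M),\]
and equality implies that $a_{k}=a_{0}b^{k}/\sqrt{k!}$ for some $b\in\mathbb{C}$. \label{entropy}
\end{prop}

\begin{lem}
Assume that $F_{\nu} \rightharpoonup a$ and that $\mathcal{E}(a)$ is finite. If $a'$ is finitely supported and $F_{\nu}'=\sum_{k}a_{k}'e_{k}$, then
\[\mathcal{E}_{\nu}(F_{\nu})-\mathcal{E}_{\nu}(F_{\nu}-F_{\nu}')\longrightarrow\mathcal{E}(a)-\mathcal{E}(a-a').\]
In particular $\mathcal{E}_{\nu}(F_{\nu}')\to\mathcal{E}(a')$, and $\mathcal{E}_{\nu}(e_{0})\to\sigma$. \label{split}
\end{lem}

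With these tools we can locate all the functions which nearly maximize $\Psi_{\nu}$.

\begin{prop}
If $F_{\nu}\in\mathcal{H}_{\nu}$ are unit vectors and $\liminf\mathcal{E}_{\nu}(F_{\nu})\geq\sigma$, then $\dist(F_{\nu},\mathcal{M}_{\nu})\to0$. \label{global}
\end{prop}

\begin{proof}
Let $\Sigma_{\nu}$ be the supremum of $\mathcal{E}_{\nu}$ on the unit sphere of $\mathcal{H}_{\nu}$, and let $\Sigma$ be the upper limit of $\Sigma_{\nu}$ over all $\nu$. Equation \eqref{hbound} and part $(i)$ of Corollary \ref{L4} give $\Sigma\leq4$, and Lemma \ref{split} gives $\Sigma\geq\sigma$. By homogeneity, every $F\in\mathcal{H}_{\nu}$ satisfies
\begin{equation}
\mathcal{E}_{\nu}(F)\leq\Sigma_{\nu}\|F\|^{p}+h_{\nu}(\|F\|). \label{homog}
\end{equation}
Consider any sequence of unit vectors with $\mathcal{E}_{\nu}(F_{\nu})\to\Sigma$. We shall prove that $\Sigma=\sigma$ and that $\dist(F_{\nu},\mathcal{M}_{\nu})\to0$ along a subsequence. This suffices, since once $\Sigma=\sigma$ is known, every subsequence of the sequence in the statement is of this kind.

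H\"older's inequality yields
\[\Big(1+\frac{\mathcal{E}_{\nu}(F_{\nu})}{\nu}\Big)^{\nu}=\Psi_{\nu}(F_{\nu})^{\nu}\leq\int_{X}[F_{\nu}]^{4}d\mu\leq4\|F_{\nu}\|_{4}^{4},\]
so that $\liminf\|F_{\nu}\|_{4}^{4} \geq e^{\Sigma}/4$. We apply part $(ii)$ of Corollary \ref{L4} with a fixed $J$ satisfying $(J+1)^{-1/2}<e^{\Sigma}/8$. After moving each $F_{\nu}$ by an element of $G$ and passing to a subsequence, we obtain $F_{\nu} \rightharpoonup a$ with $0<M=\|a\|^{2}\leq1$. The region $|y|>A$ contributes at most 4 to $\mathcal{E}_{\nu}(F_{\nu})$, for every $A$. Hence Lemma \ref{twoscale} shows that $\mathcal{E}(a)\geq\Sigma-4$, and $\mathcal{E}(a)$ is finite.

For $a'$ and $F_{\nu}'$ as in Lemma \ref{split}, the number $\|F_{\nu}-F_{\nu}'\|^{2}$ tends to $M'=1-M+\|a-a'\|^{2}$. That lemma and Equation \eqref{homog} give
\[\Sigma\leq\mathcal{E}(a)-\mathcal{E}(a-a')+M'(\Sigma+\log M'),\]
where $0\log0=0$. Taking $a'=a^{(N)}$ and using both parts of Proposition \ref{entropy}, we find that
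\[M\Sigma-(1-M)\log(1-M)\leq\mathcal{E}(a) \leq M\sigma+M\log M.\]
As $\Sigma\geq\sigma$ and $0<M\leq1$, this forces $M=1$ and $\Sigma=\sigma=\mathcal{E}(a)$. Therefore $a_{k}=\gamma e^{-|b|^{2}/2}b^{k}/\sqrt{k!}$ with $|\gamma|=1$. For $w=b/\sqrt{2\nu}$, the coefficients of the unit vector $\gamma(1-|w|^{2})^{\nu}E_{w}$ are $\gamma(1-|w|^{2})^{\nu}w^{k}\sqrt{(2\nu)_{k}/k!}$, and they also tend to $a_{k}$. Unit vectors of $\ell^{2}$ which converge coordinatewise to a unit vector converge in norm. Hence $\dist(F_{\nu},\mathcal{M}_{\nu})\to0$, as required.
\end{proof}

We now need a local result in a neighborhood whose size does not depend on the dimension.

\begin{prop}
There is $0<\rho\leq1$ such that for all large $\nu$, every $K\in\mathcal{H}_{\nu}$ which is orthogonal to $e_{0}$ and $e_{1}$ and has norm at most $\rho$ satisfies
\[\mathcal{E}_{\nu}(e_{0}+K)\leq\mathcal{E}_{\nu}(e_{0})+\big(\sigma+\tfrac{1}{2}\big)\|K\|^{2}.\] \label{local}
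\end{prop}

\begin{proof}
Otherwise the inequality fails along a sequence $\nu\to\infty$ for $K=\delta_{\nu}K_{\nu}$, where $0<\delta_{\nu}\to0$, $\|K_{\nu}\|=1$, and $K_{\nu} \rightharpoonup a$ with $a_{0}=a_{1}=0$.

The first variation $\int h_{\nu}'([e_{0}])[K]d\mu$ vanishes. Indeed, $\int[e_{0}][K]d\mu$ equals $\Re\langle e_{0},K\rangle=0$. In addition, $|[e_{0}]|^{p-2}[e_{0}]$ is $\sin^{\nu+2}\theta$ times a function of $T$, and $\int_{0}^{\pi}C_{k}^{\nu}(\cos\theta)\sin^{2\nu}\theta\,d\theta=0$ for $k\geq1$.

Next, we have $h_{\nu}''(v)=2\Lambda_{\nu}(|v|)$, where
\[\Lambda_{\nu}(s)=\nu\Big[\Big(1+\frac{1}{\nu}\Big)\Big(1+\frac{2}{\nu}\Big)s^{2/\nu}-1\Big]\longrightarrow\Lambda(s)=3+\log s^{2}.\]
Fix $0<\tau<1$. The function $\Lambda_{\nu}$ is increasing, and for $\nu\geq2$ its derivative on $[\tau,\infty)$ is at most $\frac{6}{\tau}$. Taylor's formula thus gives
\[h_{\nu}(v+v')-h_{\nu}(v)-h_{\nu}'(v)v' \leq v'^{2}\Lambda_{\nu}(|v|+|v'|) \leq v'^{2}\Lambda_{\nu}(|v|+\tau)+\tfrac{6}{\tau}|v'|^{3}.\]
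The norms $\|K_{\nu}\|_{3}$ are bounded by Corollary \ref{L4}, and $\delta_{\nu}\to0$. Our assumption therefore implies that
\begin{equation}
\sigma+\tfrac{1}{2}\leq\liminf\int_{X}[K_{\nu}]^{2}\Lambda_{\nu}\big(|[e_{0}]|+\tau\big)d\mu. \label{contra}
\end{equation}

The difference $\Lambda_{\nu}(|[e_{0}]|+\tau)-\Lambda_{\nu}(\tau)$ lies between 0 and $\frac{6}{\tau}|[e_{0}]|\leq\frac{6\sqrt{2}}{\tau}e^{-y^{2}/2}$. Hence the limit of its integral against $[K_{\nu}]^{2}$ is obtained from Lemma \ref{twoscale} by letting $A\to\infty$. Since $a_{0}=0$, the average of $[e^{i\alpha}\Phi_{a}]^{2}$ over $T$ is $\sum_{k}|a_{k}|^{2}\eta_{k}^{2}$ for every $\alpha$. The right hand side of Equation \eqref{contra} thus equals
\[\big(1-\|a\|^{2}\big)\Lambda(\tau)+\sum_{k\geq2}|a_{k}|^{2}\int_{\mathbb{R}}\eta_{k}^{2}(y)\,\mathbb{E}_{\alpha}\Lambda\big(\sqrt{2}|\cos\alpha|e^{-y^{2}/2}+\tau\big)\frac{dy}{\sqrt{\pi}}.\]
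The integrals here are bounded from above uniformly in $k$ and $\tau$. As $\tau$ decreases to 0, the $k$th integral decreases to $3-\log2-\big(k+\frac{1}{2}\big)=\sigma+2-k$, while $\Lambda(\tau)\to-\infty$. By monotone convergence the limit of the whole expression is $-\infty$ if $\|a\|<1$, and it is at most $\sigma$ if $\|a\|=1$. Both cases contradict Equation \eqref{contra}.
\end{proof}

Our main result is the following

\begin{thm}
There are absolute constants $d_{0}$ and $c>0$ such that for every $d \geq d_{0}$ and every unit vector $F\in\mathcal{H}_{\nu}$ we have
\[\Psi_{\nu}(F)\leq\Psi_{\nu}(e_{0})-\frac{c}{\nu}\dist(F,\mathcal{M}_{\nu})^{2}.\] \label{main}
\end{thm}

\begin{proof}
Set $\delta=\dist(F,\mathcal{M}_{\nu})\leq1$. By Proposition \ref{global} and Lemma \ref{split} there is $c_{1}>0$ such that for all large $\nu$, the condition $\delta\geq\frac{\rho}{2}$ implies $\mathcal{E}_{\nu}(F)\leq\mathcal{E}_{\nu}(e_{0})-c_{1}$. This gives the assertion for such $F$.

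Assume now that $\delta<\frac{\rho}{2}$. The function $(1-|w|^{2})^{\nu}|\langle F,E_{w}\rangle|$ tends to 0 as $|w|\to1$, so that it attains its supremum $\sqrt{1-\delta^{2}}$. By part $(i)$ of Lemma \ref{basis} we may assume that this happens at $w=0$ and that $\langle F,e_{0}\rangle>0$. Differentiation at $w=0$ gives $\langle F,e_{1}\rangle=0$. Hence $F=(e_{0}+K)/\sqrt{1+\|K\|^{2}}$ with $K$ as in Proposition \ref{local}, and $\delta^{2}=\|K\|^{2}/(1+\|K\|^{2})$. That proposition, together with the expansion $\Psi_{\nu}(e_{0})=1+\frac{\sigma+o(1)}{\nu}$, shows that for large $\nu$ we have
\[\Psi_{\nu}(e_{0}+K)\leq\Psi_{\nu}(e_{0})+\Big(1+\frac{\sigma+\frac{1}{2}}{\nu}\Big)\|K\|^{2}\leq\Psi_{\nu}(e_{0})\big(1+\|K\|^{2}\big)^{1+\frac{1}{\nu}}-\frac{\|K\|^{2}}{4\nu}.\]
Dividing by $(1+\|K\|^{2})^{1+1/\nu}$, which is at most $2(1+\|K\|^{2})$, we obtain $\Psi_{\nu}(F)\leq\Psi_{\nu}(e_{0})-\frac{\delta^{2}}{8\nu}$. The theorem follows with $c=\min\{c_{1},\frac{1}{8}\}$.
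\end{proof}

In terms of the wave equation, Theorem \ref{main} gives the radial case of Foschi's conjecture. Note that $\Re u_{i}$ is the solution with initial data $\big((1+|x|^{2})^{-\nu},0\big)$.

\begin{cor}
Let $d \geq d_{0}$. $(i)$ Among the non-zero radial half-waves, the quotient $\|u\|_{L^{p}}/\|u\|_{*}$ is maximized precisely by the multiples of the functions $u_{\zeta}$. $(ii)$ If $d$ is odd, then among all the non-zero radial solutions of the wave equation this quotient is maximized precisely by the complex multiples of the functions $\Re(e^{i\alpha}u_{\zeta})$ with $\alpha\in\mathbb{R}$. In particular, $\Re u_{i}$ is a maximizer. \label{Foschi}
\end{cor}

\begin{proof}
The average $\mathbb{E}_{\alpha}\Psi_{\nu}(e^{i\alpha}F)$ is a fixed multiple of $\|F\|_{p}^{p}$, and $\Psi_{\nu}(e^{i\alpha}e_{0})=\Psi_{\nu}(e_{0})$. Averaging Theorem \ref{main} and applying Proposition \ref{Penrose} thus gives part $(i)$.

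Every real radial solution equals $[u]$ for a unique radial half-wave $u$, and $\|[u]\|_{*}=\|u\|_{*}$. Hence part $(ii)$ for real solutions follows from the same two results. For a complex solution $v+iv'$ with $v$ and $v'$ real we have $\|v+iv'\|_{*}^{2}=\|v\|_{*}^{2}+\|v'\|_{*}^{2}$ and
\[\|v+iv'\|_{L^{p}}^{2}=\|v^{2}+v'^{2}\|_{L^{p/2}}\leq\|v\|_{L^{p}}^{2}+\|v'\|_{L^{p}}^{2},\]
so that the best constant is the same. In the case of equality, each of $v$ and $v'$ is a real maximizer or zero, and $v^{2}$ and $v'^{2}$ are linearly dependent. Since these functions are real-analytic, $v$ and $v'$ are linearly dependent as well.
\end{proof}

The order $\frac{1}{\nu}$ in Theorem \ref{main} cannot be improved: $\mathcal{E}_{\nu}(e_{1})$ is bounded by Lemma \ref{split}, while $\dist(e_{1},\mathcal{M}_{\nu})^{2}\geq1-e^{-1}$. For even $d$ the functional $\Psi_{\nu}$ is a multiple of $\|\Re u\|_{L^{p}}^{p}+\|\Im u\|_{L^{p}}^{p}$, rather than of the first summand alone. This is why Theorem \ref{main} holds for both parities without contradicting \cite{N}.

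\section{Proofs of the Assertions about $\mathcal{H}_{\nu}$ \label{ProofsWaves}}

We begin with the basic formulae.

\begin{proof}[Proof of Lemma \ref{basis}]
An element $g \in G$ acts on the circle as $z \mapsto e^{i\tau}\frac{z-\overline{w}}{1-wz}$ for some $\tau\in\mathbb{R}$ and $|w|<1$, and then
\[gz_{1}-gz_{2}=e^{i\tau}\frac{(1-|w|^{2})(z_{1}-z_{2})}{(1-wz_{1})(1-wz_{2})}.\]
Hence $E_{0} \circ g$ is $(1-|w|^{2})^{\nu}E_{w}$ times a constant of absolute value 1, and all such constants occur as $\tau$ varies. Since $\|E_{0}\|=1$, we get the first assertion of part $(i)$, as well as the equality $\|E_{w}\|^{2}=(1-|w|^{2})^{-2\nu}$. The $\phi_{k}$ are orthogonal, so that expanding the latter equality gives their norms. For part $(ii)$, logarithmic differentiation of Equation \eqref{Ew} gives $RE_{w}=\partial_{w}E_{w}$ and $LE_{w}=(2\nu w+w^{2}\partial_{w})E_{w}$, and we compare coefficients.
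\end{proof}

\begin{proof}[Proof of Proposition \ref{Penrose}]
The map $(T,\theta)\mapsto(T+\pi,\pi-\theta)$ preserves $\mu$ and multiplies every $F\in\mathcal{H}_{\nu}$ by $e^{i\pi\nu}$. The images of $X_{0}$ under its four powers tile $X$. Therefore $X_{0}$ carries one quarter of the integral of $|F|^{q}$ for any $q$. The same is true for $|\Re F|^{q}$ when $\nu$ is an integer, that is, when $d$ is odd. On $X_{0}$ we have $\frac{dTd\theta}{\sin^{2}\theta}=\frac{dtdr}{r^{2}}$. As $\nu p-2=d-1$, the norm of a radial function $v$ in $L^{p}(\mathbb{R}^{1+d})$ is a fixed multiple of the norm of $r^{\nu}v$ in $L^{p}(X_{0},\mu)$.

A radial half-wave has the form $u=\int_{0}^{\infty}f(s)e^{its}\omega(sr)s^{d-1}ds$, where $\omega$ is the Fourier transform of the surface measure on the unit sphere. Plancherel's theorem in $t$ gives
\[\iint|r^{\nu}u|^{2}\frac{dtdr}{r^{2}}=2\pi\int_{0}^{\infty}\omega(r)^{2}r^{d-3}dr\int_{0}^{\infty}|f(s)|^{2}s^{d}ds.\]
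The first integral on the right converges, since $d\geq3$ and $\omega(r)=O(r^{-\nu})$, and the second one is a fixed multiple of $\|u\|_{*}^{2}$. Thus both $u \mapsto r^{\nu}u$ and $F \mapsto F|_{X_{0}}$ are multiples of isometries into $L^{2}(X_{0},\mu)$, and it remains to compare their images.

Substituting $z_{1,2}=\frac{1+i(t \pm r)}{1-i(t \pm r)}$ into Equation \eqref{Ew} shows that $E_{w}$ is a non-zero multiple of $r^{\nu}u_{\zeta}$ on $X_{0}$, for $\zeta=i\frac{1-w}{1+w}$. The function $u_{\zeta}$ is the half-wave in which $f(s)$ is a multiple of $e^{i\zeta s}/s$. By the injectivity of the Laplace transform these half-waves span a dense subspace. The $E_{w}$ span a dense subspace of $\mathcal{H}_{\nu}$, so the two images coincide.
\end{proof}

In the next two proofs it is convenient to use the vectors $\psi_{k}=\phi_{k}/(2\nu)_{k}$. By Lemma \ref{basis} they satisfy $L\psi_{k}=\psi_{k-1}$ and $\|\psi_{k}\|^{-2}=k!(2\nu)_{k}$.

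\begin{proof}[Proof of Proposition \ref{product}]
The tensor $v_{l}=\sum_{k=0}^{l}(-1)^{k}\psi_{l-k}\otimes\psi_{k}$ satisfies $Lv_{l}=0$ and $Hv_{l}=(2\nu+l)v_{l}$. The Chu--Vandermonde identity gives
\[\|v_{l}\|^{2}=\sum_{k=0}^{l}\frac{1}{k!(2\nu)_{k}(l-k)!(2\nu)_{l-k}}=\frac{(4\nu+l-1)_{l}}{l!(2\nu)_{l}^{2}}.\]
The operators $R$ and $L$ are mutually adjoint, and $[L,R]=2H$. It follows that the tensors $R^{n}v_{l}$ are pairwise orthogonal, with
\begin{equation}
\|R^{n}v_{l}\|^{2}=n!(4\nu+2l)_{n}\|v_{l}\|^{2}. \label{Rnorm}
\end{equation}
Counting dimensions in each eigenspace of $H$ shows that they form an orthogonal basis of $\mathcal{H}_{\nu}\otimes\mathcal{H}_{\nu}$. Those with a fixed index $l$ span the image of $\Pi_{l}$.

As $R$, $L$, and $H$ are vector fields, they commute with $m$. The fields $R$ and $L$ are also mutually adjoint in $L^{2}(\mu)$ on the span of the products $\phi_{k}\phi_{k'}$: we have $R=-\overline{L}$, both fields preserve $\mu$, and the factor $\sin^{2\nu}\theta$ removes the boundary terms. Hence the functions $m(R^{n}v_{l})=R^{n}m(v_{l})$ are pairwise orthogonal too, and Equation \eqref{Rnorm} holds with $m(v_{l})$ in place of $v_{l}$. For finite combinations $\xi$ of our basis we deduce that
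\[\|m(\xi)\|^{2}=\sum_{l}\frac{\|m(v_{l})\|^{2}}{\|v_{l}\|^{2}}\|\Pi_{l}\xi\|^{2}.\]

To evaluate $m(v_{l})$ we use two classical identities, namely the generating function
\[\sum_{k}\frac{C_{k}^{\nu}(\cos\theta)}{(2\nu)_{k}}w^{k}=e^{w\cos\theta}\,{}_{0}F_{1}\Big(;\nu+\tfrac{1}{2};-\tfrac{w^{2}\sin^{2}\theta}{4}\Big)\]
and the formula ${}_{0}F_{1}\big(;\nu+\frac{1}{2};z\big)^{2}={}_{1}F_{2}\big(\nu;\nu+\frac{1}{2},2\nu;4z\big)$ for the square of a Bessel function. Multiplying the generating functions at $w$ and at $-w$, we find that $m(v_{l})=0$ for odd $l$ and that
\[m(v_{2j})=\frac{(-1)^{j}(\nu)_{j}}{j!\big(\nu+\frac{1}{2}\big)_{j}(2\nu)_{j}}\big(e^{iT}\sin\theta\big)^{2\nu+2j}.\]
The integral $\int_{X}\sin^{4\nu+4j}\theta\,d\mu$ equals $\|e_{0}\|_{4}^{4}\big(2\nu-\frac{1}{2}\big)_{2j}/(2\nu)_{2j}$. Moreover, the duplication formula gives
\[(4\nu+2j-1)_{2j}=\frac{(4\nu-1)_{4j}}{(4\nu-1)_{2j}}=4^{j}\frac{\big(2\nu-\frac{1}{2}\big)_{2j}(2\nu)_{2j}}{\big(2\nu-\frac{1}{2}\big)_{j}(2\nu)_{j}}.\]
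Substituting these values yields $\|m(v_{2j})\|^{2}/\|v_{2j}\|^{2}=\|e_{0}\|_{4}^{4}\beta_{j}$. The $\beta_{j}$ are bounded, so that the formula extends to every $\xi$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{L4}]
Part $(i)$ is the case $\xi=F \otimes F$ of Proposition \ref{product}. That proposition also gives, for every unit tensor $\xi$ and every $J$, the bound
\begin{equation}
\|m(\xi)\|^{2}\leq(J+1)^{-1/2}+\sum_{l\leq2J}\|\Pi_{l}\xi\|^{2}. \label{cut}
\end{equation}

For part $(ii)$, set $c_{k}(g)=\langle gF,e_{k}\rangle$. Equation \eqref{Schur} for $\mathcal{D}_{2\nu+l}$ and the Cauchy--Schwarz inequality give
\[\frac{\|\Pi_{l}(F \otimes F)\|^{2}}{4\nu+2l-1}=\int_{G}\frac{|\langle gF \otimes gF,v_{l}\rangle|^{2}}{\|v_{l}\|^{2}}dg\leq\sum_{k=0}^{l}\int_{G}|c_{k}(g)|^{2}|c_{l-k}(g)|^{2}dg.\]
Now $\int_{G}|c_{l-k}|^{2}dg=\frac{1}{2\nu-1}$, again by Equation \eqref{Schur}, and $\frac{4\nu+2l-1}{2\nu-1}\leq2l+3$. Hence $\|\Pi_{l}(F \otimes F)\|^{2}$ is at most $(l+1)(2l+3)\sup_{g}\max_{k \leq l}|c_{k}(g)|^{2}$, and Equation \eqref{cut} yields part $(ii)$.

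For part $(iii)$, let $k \geq l$. The tensor $\Pi_{l}(\psi_{k}\otimes\psi_{0})$ is a multiple of $R^{k-l}v_{l}$, and
\[\langle\psi_{k}\otimes\psi_{0},R^{k-l}v_{l}\rangle=\langle\psi_{l}\otimes\psi_{0},v_{l}\rangle=\|\psi_{l}\|^{2}.\]
Using Equation \eqref{Rnorm} and the inequality $\|v_{l}\|\geq\|\psi_{l}\|$ we obtain
\[\|\Pi_{l}(e_{k} \otimes e_{0})\|^{2}\leq\binom{k}{l}\frac{(2\nu+l)_{k-l}}{(4\nu+2l)_{k-l}}\leq\binom{k}{l}\frac{(l+2)_{k-l}}{(2l+4)_{k-l}}.\]
Here the last step holds because $(a)_{n}/(2a)_{n}$ is non-increasing in $a$ and $\nu\geq1$. For fixed $l$ the right hand side is $O(k^{-2})$, and it does not involve $\nu$. Part $(iii)$ now follows from Equation \eqref{cut} by letting first $k$ and then $J$ tend to infinity.
\end{proof}

\section{The Entropy Limit---Proofs \label{ProofsLimit}}

In the coordinate $y$, which ranges over $|y|<\sqrt{\nu}$, we have
\[d\mu=\gamma_{\nu}\Big(1-\frac{y^{2}}{\nu}\Big)^{-\frac{3}{2}}\frac{dT}{4\pi}dy,\quad e_{k}=e^{i(k+\nu)T}\Big(1-\frac{y^{2}}{\nu}\Big)^{\frac{\nu}{2}}\sqrt{\frac{k!}{(2\nu)_{k}}}C_{k}^{\nu}\Big(\frac{y}{\sqrt{\nu}}\Big).\]
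The normalization of $\mu$ gives $\gamma_{\nu}\to\pi^{-1/2}$, and the polynomial $\nu^{-k/2}C_{k}^{\nu}(y/\sqrt{\nu})$ tends to $H_{k}(y)/k!$ coefficientwise. Thus for fixed $k$ the function $e^{-i\nu T}e_{k}$ tends to $e^{ikT}\eta_{k}$ locally uniformly. In addition, we have $(1-y^{2}/\nu)^{(\nu-3)/2} \leq e^{-y^{2}/4}$ for $\nu\geq6$. It follows that for fixed $k$
\begin{equation}
\lim_{A\to\infty}\ \sup_{\nu\geq6}\bigg(\sup_{|y|>A}|e_{k}|+\int_{|y|>A}|e_{k}|d\mu\bigg)=0. \label{tail}
\end{equation}

\begin{proof}[Proof of Lemma \ref{twoscale}]
For large $\nu$ we have $|e_{0}|^{2} \geq e^{-2A^{2}}$ on the region $|y| \leq A$. Parseval's identity in $T$ then gives
\[\int_{|y| \leq A}\bigg|\sum_{k>N}\langle F_{\nu},e_{k}\rangle e_{k}\bigg|^{2}d\mu \leq e^{2A^{2}}\|F_{\nu}\|^{2}\sup_{k>N}\|e_{0}e_{k}\|^{2}.\]
By part $(iii)$ of Corollary \ref{L4} this tends to 0 as $N\to\infty$, uniformly in $\nu$. Therefore $e^{-i\nu T}F_{\nu}\to\Phi_{a}$ in $L^{2}$ on that region, and likewise for $F_{\nu}'$. For arbitrary $a\in\ell^{2}$ we may take $F_{\nu}=\sum_{k}a_{k}e_{k}$, and then Fatou's lemma and part $(i)$ of Corollary \ref{L4} show that $\Phi_{a} \in L^{4}(\lambda)$.

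The $L^{4}$ bound also makes $|F_{\nu}|^{3}$ and $|F_{\nu}'|^{3}$ uniformly integrable. It thus suffices to treat the case where all the $\chi_{\nu}$ equal one bounded Lipschitz function $\chi$. We may then replace $F_{\nu}$ and $F_{\nu}'$ by $e^{i\nu T}\Phi_{a}$ and $e^{i\nu T}\Phi_{a'}$ and $\mu$ by $\lambda$, and by approximation in $L^{2}$ we may assume that $a$ and $a'$ are finitely supported. The integrand is now a continuous function of $(T,y,\alpha)$ on a compact set, evaluated at $\alpha=\nu T$. We approximate it uniformly by trigonometric polynomials in $\alpha$. By the Riemann--Lebesgue lemma only the constant term survives in the limit, which is the assertion.
\end{proof}

The next proof uses the entropic uncertainty principle of \cite{Be} and \cite{BM}. Write $S(Q)=-\int Q\log Q$, and $\widehat{f}(\xi)=(2\pi)^{-1/2}\int f(y)e^{-iy\xi}dy$. The principle states that every Schwartz function $f$ on $\mathbb{R}$ with $\int|f|^{2}=1$ satisfies
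\begin{equation}
S(|f|^{2})+S(|\widehat{f}|^{2})\geq\log(\pi e), \label{Beckner}
\end{equation}
and equality holds for the Gaussian $f_{*}(y)=\pi^{-1/4}e^{-y^{2}/2}$.

\begin{proof}[Proof of Proposition \ref{entropy}]
The function $\Theta(s)=s^{2}\log\big(e^{2}+\frac{1}{s}\big)+s^{4}$ is convex and increasing on $[0,\infty)$, and $\Theta(2s)\leq16\Theta(s)$. The functions $\Phi$ with $\int\Theta(|\Phi|)d\lambda<\infty$ thus form an Orlicz space in which the compactly supported continuous functions are dense. The integrand defining $\mathcal{E}$ is a continuous function of $\Phi$ which is bounded in absolute value by a multiple of $\Theta(|\Phi|)$. By dominated convergence its integral is finite and continuous on this space. Conversely, as $\Phi_{a} \in L^{2} \cap L^{4}$, the finiteness of $\mathcal{E}(a)$ implies that $\Phi_{a}$ lies in this space. So does $\Phi_{a'}$ when $a'$ is finitely supported.

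The translations in $T$ form a strongly continuous group of isometries of the Orlicz space. Hence the Fej\'er means of $\Phi_{a}$, which correspond to the sequences $a_{k}^{(N)}=\max\big\{1-\frac{k}{N},0\big\}a_{k}$, converge to $\Phi_{a}$ there. This proves part $(i)$, and shows in addition that $\mathcal{E}(a^{(N)})\to\mathcal{E}(a)$.

For part $(ii)$ we first add a remainder term to Equation \eqref{Beckner}. With $f$ as in that equation, set
\[W_{0}(y_{1},y_{2})=f\Big(\frac{y_{1}+y_{2}}{\sqrt{2}}\Big)f_{*}\Big(\frac{y_{1}-y_{2}}{\sqrt{2}}\Big).\]
Let $W_{1}(y_{1},\xi_{2})$ be its Fourier transform in the second variable, and let $W_{2}$ be its full Fourier transform. The latter is obtained from $\widehat{f}$ in the way that $W_{0}$ is obtained from $f$. Set $Q=|W_{1}|^{2}$, and let $Q'$ and $Q''$ be its two marginals. Then $Q'$ is also the first marginal of $|W_{0}|^{2}$, and $Q''$ is the second marginal of $|W_{2}|^{2}$. All of these are Schwartz functions, hence have finite entropy. Applying Equation \eqref{Beckner} to the normalized slices $W_{0}(y_{1},\cdot)$ and $W_{1}(\cdot,\xi_{2})$ and integrating, we get
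\[S(|W_{0}|^{2})+S(Q)-2S(Q')\geq\log(\pi e),\quad S(Q)+S(|W_{2}|^{2})-2S(Q'')\geq\log(\pi e).\]
The sum $S(|W_{0}|^{2})+S(|W_{2}|^{2})$ equals $S(|f|^{2})+S(|\widehat{f}|^{2})+\log(\pi e)$. Adding the two inequalities and using Pinsker's inequality thus yields
\begin{equation}
S(|f|^{2})+S(|\widehat{f}|^{2})-\log(\pi e)\geq2\big(S(Q')+S(Q'')-S(Q)\big)\geq\|Q-Q' \otimes Q''\|_{L^{1}}^{2}. \label{Pinsker}
\end{equation}

By scaling we may assume that $M=1$, and we may also assume that $\mathcal{E}(a)$ is finite. The unit vectors $f_{T}=\pi^{-1/4}\Phi_{a}(T,\cdot)$ of $L^{2}(\mathbb{R})$ satisfy $\widehat{f_{T}}=f_{T-\pi/2}$. Let $Q_{T}$ be the density $Q$ associated with $f_{T}$. If $a$ is finitely supported, then averaging Equation \eqref{Pinsker} over $T$ gives
\[\mathcal{E}(a)\leq\sigma-\frac{1}{2}\int_{0}^{4\pi}\|Q_{T}-Q_{T}' \otimes Q_{T}''\|_{L^{1}}^{2}\frac{dT}{4\pi}.\]
The map $f \mapsto W_{1}$ is an $L^{2}$-isometry, so that the right hand side is continuous in $a\in\ell^{2}$. Using the sequences $a^{(N)}/\|a^{(N)}\|$, we see that the same bound holds for our general $a$. This proves the asserted inequality.

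If equality holds then $Q_{T}$ is a product for almost every $T$, so that the mixed second derivative of $\log Q_{T}$ vanishes wherever $Q_{T}>0$. The generating function of the Hermite polynomials gives
\[Q_{T}(y_{1},\xi_{2})=\frac{1}{\pi}e^{-|z|^{2}}|B(e^{iT}z)|^{2},\quad\mathrm{where}\quad z=y_{1}-i\xi_{2}\quad\mathrm{and}\quad B(z)=\sum_{k}\frac{a_{k}z^{k}}{\sqrt{k!}}.\]
The condition therefore states that $e^{2iT}(B'/B)'$ is real-valued away from the zeros of the entire function $B$. As this holds for almost every $T$, we have $(B'/B)'=0$. Hence $B(z)=a_{0}e^{bz}$ for some $b\in\mathbb{C}$, which is the asserted form of $a$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
Set $V=[F_{\nu}]$ and $V'=[F_{\nu}']$. By Equation \eqref{hbound} we have
\[|h_{\nu}(V)-h_{\nu}(V-V')|\leq2C|V'|\big(1+V^{2}+V'^{2}\big).\]
The $L^{2}$ norms of $V$ and $V'$ are bounded. Equation \eqref{tail} thus shows that the integral of the right hand side over $|y|>A$ tends to 0 as $A\to\infty$, uniformly in $\nu$. On the region $|y| \leq A$, Lemma \ref{twoscale} applies to both terms. The resulting limit is the contribution of that region to $\mathcal{E}(a)-\mathcal{E}(a-a')$. The two integrals in this difference converge absolutely by part $(i)$ of Proposition \ref{entropy}, so that letting $A\to\infty$ gives the first assertion. The remaining ones are the case $F_{\nu}=F_{\nu}'$.
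\end{proof}

\end{document}
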